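\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\uh}{\underline{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Heat equations at the bottom of the spectrum]
{The critical nonlinearity for heat equations on hyperbolic and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a manifold whose spectrum starts at $\la>0$, the fate of small positive solutions of $u_t=\De u+f(u)$ is known when $f'(0)\ne\la$. We treat the borderline case $f'(0)=\la$ on hyperbolic spaces, and on all symmetric spaces of noncompact type. The critical nonlinearity is $\la u+\ka_0u(\ln 1/u)^{-2}$, where $\ka_0$ is a Hardy constant of the Weyl chamber, equal to $(n-1)^2/16$ on $\hn$. We determine all the iterated logarithmic corrections to this threshold. We also show that it governs the hair-trigger effect, and we find the exact asymptotics of the lifespan.
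\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the hyperbolic space $\hn$ or, more generally, a Riemannian symmetric space of noncompact type. We study the heat equation
\begin{equation}\label{nlh}
\begin{cases}
\partial_t u-\De u=f(u)\ ,\\
u(0,x)=\vep u_0(x)\ ,
\end{cases}
\end{equation}
where $\vep>0$, $u_0\ge0$ is bounded and continuous, and $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz with $f(0)=0$. The spectrum of $-\De$ is $[\la,\infty)$ with $\la>0$. Our question is which nonlinearities with $f'(0)=\la$ admit nontrivial global solutions.

The question has its origin in $\R^n$, where $\la=0$. For $f(u)=u^p$, Fujita \cite{Fu} found the critical power $1+2/n$. Kobayashi-Sirao-Tanaka \cite{KST} gave an integral test for general $f$. Aronson-Weinberger \cite{AW} showed that the same power governs the hair-trigger effect, that is, the convergence of every nontrivial solution to the first positive zero of $f$.

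On $\hn$, Bandle-Pozio-Tesei \cite{BPT} proved that $f(u)=u^p$ admits global solutions for every $p>1$. Grillo-Meglioli-Punzo \cite{GMP} recovered a Fujita phenomenon on a large class of manifolds, with $\la$ in the role of the critical power. For convex $f$ with $\int^\infty du/f<\infty$, all positive solutions blow up if $f'(0)>\la$. On the other hand, small solutions are global if $f(u)\le\la u$ near $0$. For Fisher-KPP nonlinearities on $\hn$, the same value of $f'(0)$ separates propagation from extinction, see Matano-Punzo-Tesei \cite{MPT}. For time dependent sources and abstract versions, see Ganguly-Karmakar-Mazumdar \cite{GKM}, where logarithmic nonlinearities also occur, Castillo-Freire-Loayza \cite{CFL} and Meglioli-Punzo \cite{MP}.

A convex function with $f'(0)=\la$ satisfies neither condition of \cite{GMP}, unless it is linear near $0$. The recent work \cite{MP} points out that its criteria also leave this borderline case undecided. The closest result that we know concerns $f(u)=\la u+u^p$ on $\hn$. After multiplication of $u$ by $e^{-\la t}$, this is the critical case of a problem with an exponential time weight, which has global solutions for every $p>1$, by \cite{BPT} and Wang-Yin \cite{WY}. So no perturbation by a power can locate the threshold.

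Wang-Zhang \cite{WZ} met the same difficulty for the shifted wave equation. Their idea was to use nonlinearities of size $|u|(\ln 1/|u|)^{1-p}$, which turn the exponential decay of a solution into a polynomially decaying potential. They obtained the critical power $3$ on $\mathbb H^3$, and Zhang \cite{Zh} did so on $\mathbb H^2$. Here we apply this idea to \eqref{nlh}. Accordingly, we write
\begin{equation}\label{def-h}
f(u)=u\left(\la+h\Big(\ln\frac1u\Big)\right).
\end{equation}

Let $\ell$ be the rank of $X$ and $\CC\subset\R^\ell$ the open Weyl chamber. Let $\rho\in\CC$ be the half sum of the positive roots, so that $\la=|\rho|^2$, and let $x^+\in\overline\CC$ be the radial part of $x\in X$, see Section \ref{pre}. On $\hn$ we have $\CC=(0,\infty)$, $\rho=(n-1)/2$, and $x^+$ is the distance to the origin. Heuristically, a small solution has the form $e^{-\rho\cdot x^+}w(t,x^+)$, where $w$ varies slowly and vanishes on the walls. Then $h$ acts on $w(t,H)$ as the potential $h(\rho\cdot H)$. This suggests the Hardy constant
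\begin{equation}\label{k0}
\ka_0=\inf_{0\ne w\in C_c^\infty(\CC)}
\frac{\int_\CC|\nabla w|^2dH}{\int_\CC(\rho\cdot H)^{-2}w^2dH}\ .
\end{equation}
Equivalently, $\ka_0$ is the first Dirichlet eigenvalue of
\begin{equation}\label{ang}
-\De_S\psi+\frac{(\ell-2)^2}{4}\psi=\ka_0W\psi\ ,\qquad W(\theta)=(\rho\cdot\theta)^{-2},
\end{equation}
on $S=\CC\cap\mathbb S^{\ell-1}$. Let $\psi>0$ be the eigenfunction with $\int_S\psi^2=1$, and put
\begin{equation}\label{k1}
\ka_1=\Big(4\int_SW\psi^2d\theta\Big)^{-1}.
\end{equation}
In rank one, $S$ is a point and $\ka_0=\ka_1=\la/4$. In particular,
$$\ka_0=\ka_1=\frac{(n-1)^2}{16}\quad\text{on }\hn\ .$$
In higher rank we have $\ka_0>\la/4$, see Section \ref{pre}.

With $\ln_j$ the $j$-th iterated logarithm, we set $\Pi_0=1$, $\om_0=0$, and for $k\ge1$
$$\Pi_k(y)=y\,\ln y\cdots\ln_{k-1}y\ ,\qquad \om_k(y)=\sum_{j=1}^k\Pi_j(y)^{-2}\ ,$$
so that $\Pi_1(y)=y$. The threshold is described by the functions
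\begin{equation}\label{hk}
h_k(s)=\frac{\ka_0+\ka_1\om_k(\ln s)}{s^2}\ ,\qquad k\ge0\ ,
\end{equation}
which are the partial sums of
$$\frac{\ka_0}{s^2}+\frac{\ka_1}{(s\ln s)^2}+\frac{\ka_1}{(s\ln s\,\ln\ln s)^2}+\cdots\ .$$
We begin with the positive result, which involves $f$ only near $0$.

\begin{theorem}[Global existence]\label{thm-ge}
Suppose that, for some $k\ge0$,
\begin{equation}\label{G}
h(s)\le h_k(s)\quad\text{for all large }s\ .
\end{equation}
Let $u_0(x)\lesssim e^{-a\rho\cdot x^+}$ for some $a>1$. Then, for sufficiently small $\vep$, the solution of \eqref{nlh} is global, and $\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

For blow up, some information on large values is needed. We assume
\begin{equation}\label{large}
f(u)>\la u\ \text{ for all }u>0,\qquad f\text{ is convex for large }u,\qquad\int^\infty\frac{du}{f(u)}<\infty\ .
\end{equation}
Then none of the coefficients in \eqref{hk} can be increased.

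\begin{theorem}[Formation of singularity]\label{thm-bu}
Assume \eqref{large}, and suppose that, for some $k\ge0$ and $\beta>0$,
\begin{equation}\label{B}
h(s)\ge h_k(s)+\frac{\beta}{s^2\,\Pi_k(\ln s)^2}\quad\text{for all large }s\ .
\end{equation}
Then the solution of \eqref{nlh} blows up in finite time, for every $u_0\not\equiv0$ and every $\vep>0$.
\end{theorem}

As an example, take the nonlinearity of \cite{WZ} with a coupling constant $\ka>0$,
\begin{equation}\label{model}
f(u)=\la u+\ka u\Big(\sinh^{-1}\frac1u\Big)^{1-p},\qquad p>1\ .
\end{equation}
Nontrivial global solutions exist if and only if $p>3$, or $p=3$ and $\ka\le\ka_0$.

More generally, the two theorems give a necessary and sufficient condition whenever $f$ satisfies \eqref{large} and is a logarithmico-exponential function near $0$, in the sense of Hardy. Indeed, by Hartman \cite{Ha}, any such function $Q(y)$ satisfies, for some $k$ and all large $y$, either $Q\le\om_k$, or $Q\ge\om_k+\beta\Pi_k^{-2}$ with some $\beta>0$. We apply this to $Q(y)=(e^{2y}h(e^y)-\ka_0)/\ka_1$.

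The same threshold decides the hair-trigger effect. It fails under \eqref{G}, by Theorem \ref{thm-ge}, and it holds under \eqref{B}.

\begin{theorem}[Hair-trigger effect]\label{thm-ht}
Suppose that $f>0$ on $(0,1)$, $f(1)=0$, and that \eqref{B} holds. If $\vep u_0\le1$ and $u_0\not\equiv0$, then $u(t,x)\to1$ as $t\to\infty$, locally uniformly in $x$.
\end{theorem}

Our last result covers all the cases of \eqref{model} in which small solutions blow up.

\begin{theorem}[Lifespan]\label{thm-ls}
Assume \eqref{large} and $s^{p-1}h(s)\to\ka>0$ as $s\to\infty$, where either $1<p<3$, or $p=3$ and $\ka>\ka_0$. For compactly supported $u_0\not\equiv0$, the lifespan $T_\vep$ satisfies
$$\lim_{\vep\to0}\frac{T_\vep}{(\ln 1/\vep)^p}=\frac1{pE}\ .$$
Here $E=\ka$ if $p<3$, while for $p=3$
\begin{equation}\label{E}
E=E(\ka)=\sup_{w\in C_c^\infty(\CC),\ \|w\|_{L^2}=1}\int_\CC\Big(\frac{\ka w^2}{(1+\rho\cdot H)^2}-|\nabla w|^2\Big)dH\ .
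\end{equation}
\end{theorem}

By scaling, $E(\ka)>0$ exactly when $\ka>\ka_0$. In rank one, the eigenvalue problem behind \eqref{E} is a Bessel equation. It gives $E=\la\xi^2$, where $\xi$ is the largest positive zero of $K_{i\gamma}$ and $\gamma=\sqrt{\ka/\la-1/4}$.

Besides the logarithmic nonlinearity, we take from \cite{WZ} the plan of the blow up proof: the logarithmic term raises a lower bound until the solution is large, and superlinear growth then produces the singularity. The explicit formula for spherical means used there is replaced by quadratic forms on the chamber, which retain the sharp constants in every dimension and rank. Several other ingredients have precedents. The scale $\om_k$ comes from the oscillation theory of Hille \cite{Hi} and Hartman \cite{Ha}. The rank one constants appear in the work of Sugie-Kita \cite{SK} and Sugie-Yamaoka \cite{SY} on nonlinear ordinary differential equations of Euler type. They also reflect the sharp Poincar\'e-Hardy inequality on $\hn$, see \cite{AK}, \cite{BGG}. Bouin-Henderson \cite{BH} compared a logarithmic nonlinearity with an inverse square potential, for Fisher-KPP fronts on the line. Testing a heat equation with $\varphi^2/u$ is a device used by Cabr\'e-Martel \cite{CM}, and the last step of the blow up proof is Kaplan's argument \cite{Kap}.

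Two questions are not answered here. We do not classify the functions $h$ that satisfy neither \eqref{G} nor \eqref{B}, such as those oscillating across the threshold. Also, for variable curvature we have only the comparison results in the appendix. It would be interesting to identify the critical constant on the universal cover of a compact negatively curved manifold.

\subsection*{Organization of this paper}
Section \ref{pre} collects the geometric facts, and shows how to lift supersolutions from the chamber to $X$. Theorem \ref{thm-ge} is proved in Section \ref{sec-ge}, Theorems \ref{thm-bu} and \ref{thm-ht} in Section \ref{sec-bu}, and Theorem \ref{thm-ls} in Section \ref{sec-ls}. The appendix contains a one dimensional identity and the extension to manifolds with curvature bounds.

\subsection*{Notation}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. The positive constants $c,C$ never depend on $\vep$ or on the large parameter $L$.
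\item $O$ is the origin of $X$, $|x|=d(O,x)$, and $B(x,r)$ is a closed geodesic ball.
\item For functions of $H\in\R^\ell$, the operators $\nabla$ and $\De$ are the Euclidean ones.
\item $H_L=L\rho/\la$. Thus $\rho\cdot H_L=L$ and $\dist(H_L,\partial\CC)=cL$.
\end{itemize}

\section{Preliminary}\label{pre}

We refer to Helgason \cite{He} for the following facts. Write $X=G/K$. Let $\Sigma^+\subset\R^\ell$ be the set of positive roots, with multiplicities $m_\al\ge1$. Then
$$\CC=\{H:\al\cdot H>0\text{ for all }\al\in\Sigma^+\}\ ,\qquad\rho=\frac12\sum_{\al\in\Sigma^+}m_\al\al\in\CC\ ,$$
and $\rho\cdot H\sim|H|$ on $\overline\CC$. Each $x\in X$ lies in the $K$-orbit of $\exp(x^+)O$ for a unique $x^+\in\overline\CC$, and $|x^+|=|x|$. For radial functions $u(x)=U(x^+)$, we have $|\nabla u|=|\nabla U|(x^+)$ where $x^+\in\CC$, and
\begin{equation}\label{J}
\int_Xu\,dx=\int_\CC UJ\,dH\ ,\qquad J(H)=c_X\prod_{\al\in\Sigma^+}(\sinh\al\cdot H)^{m_\al}\ .
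\end{equation}
The map $x\mapsto x^+$ is $1$-Lipschitz, and $|(gx)^+-x^+|\le|gO|$ for $g\in G$, see e.g. \cite{Kas}.

Anker-Ji \cite{AJ} proved that, for $t\ge1$ and $|x|\le2t$, the heat kernel satisfies
$$p_t(O,x)\sim t^{-\nu/2}\,e^{-\la t-\rho\cdot x^+-|x|^2/4t}\prod_\al(1+\al\cdot x^+)\ .$$
Here the product runs over the indivisible positive roots, and $\nu-\ell$ is twice their number. We need only the consequence
\begin{equation}\label{hk-low}
e^{\la t}p_t(x,x')\gtrsim t^{-\nu/2}e^{-\rho\cdot x^+}\ ,\qquad t\ge1,\ |x|\le\sqrt t,\ |x'|\le1\ .
\end{equation}

The local theory for \eqref{nlh} is standard. There is a unique maximal solution on $[0,T)\times X$ which is bounded on $[0,T']\times X$ for all $T'<T$. It is classical for $t>0$, and positive there if $u_0\not\equiv0$. If $T<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. The comparison principle holds for bounded, locally Lipschitz, weak sub- and supersolutions.

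The next lemma allows us to ignore the singular coefficients of the radial Laplacian on the walls.

\begin{lem}[Lifting]\label{lem-lift}
There exists $\eta>0$ with the following property. Let $w>0$ be smooth near $\overline\CC$, with $|\nabla w|\le\eta w$ on $\overline\CC$. Then $U(x)=e^{-\rho\cdot x^+}w(x^+)$ is Lipschitz, $U\le w(0)$, and in the weak sense
$$(\De+\la)U\le e^{-\rho\cdot x^+}(\De w)(x^+)\ .$$
\end{lem}

\begin{proof}
Let $V(H)=e^{-\rho\cdot H}w(H)$. If $\eta$ is small, then on $\overline\CC$ we have $V\le w(0)e^{-\rho\cdot H/2}$ and
$$\al\cdot\nabla V=(-\al\cdot\rho+\al\cdot\nabla\ln w)V\le0\ ,\qquad\al\in\Sigma^+\ .$$
Since $\coth\ge1$ on $(0,\infty)$, it follows that
\begin{align*}
J^{-1}\dv(J\nabla V)&=\De V+\sum_{\al\in\Sigma^+}m_\al\coth(\al\cdot H)\,\al\cdot\nabla V\\
&\le\De V+2\rho\cdot\nabla V=e^{-\rho\cdot H}(\De w-\la w)\ .
\end{align*}
By averaging over $K$, it is enough to use nonnegative radial test functions. For these we apply \eqref{J} and integrate by parts in $\CC$. There is no boundary term, because $J=0$ on $\partial\CC$.
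\end{proof}

On the chamber we use the coordinates $H=e^y\theta$, $\theta\in S$. If $w\in H^1_0(\CC)$ is supported in an annulus and $w=e^{(2-\ell)y/2}z(y,\theta)$, then $w^2dH=|H|^2z^2dyd\theta$ and
\begin{equation}\label{polar}
\int_\CC\Big(|\nabla w|^2-\frac{\ka_0w^2}{(\rho\cdot H)^2}\Big)dH=\int\Big(\|\partial_yz\|_{L^2(S)}^2+A[z(y,\cdot)]\Big)dy\ ,
\end{equation}
where
$$A[\phi]=\int_S\Big(|\nabla_S\phi|^2+\frac{(\ell-2)^2}4\phi^2-\ka_0W\phi^2\Big)d\theta\ .$$
Taking $z$ slowly varying in $y$ shows that \eqref{k0} and \eqref{ang} define the same constant. The set $S$ is connected and $W\sim1$. Hence $\psi$ is bounded, it spans the kernel of the nonnegative form $A$, and
\begin{equation}\label{gap}
A[b\psi+\phi]=A[\phi]\ge c\|\phi\|_{L^2(S)}^2\qquad\text{for }b\in\R,\ \phi\in H_0^1(S),\ \phi\perp\psi\ .
\end{equation}

Hardy's inequality in the half space $\{\rho\cdot H>0\}$ shows that the constant \eqref{k0} is at least $\la/4$, for any cone in that half space. When $\ell\ge2$, we can enlarge $S$ inside the hemisphere, which strictly lowers the first eigenvalue. Thus $\ka_0>\la/4$ in higher rank.

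Finally, let $k\ge1$ and $\zeta(y)=\Pi_k(y)^{1/2}\chi(\ln_ky)$, where $\chi\in H^1(\R)$ has compact support in $(1,\infty)$. We check in the appendix that
\begin{equation}\label{1d}
\int\Big(\zeta'^2-\frac{\om_k}4\zeta^2\Big)dy=\int\chi'^2d\sigma\ ,\qquad\int\frac{\zeta^2}{\Pi_k^2}\,dy=\int\chi^2d\sigma\ .
\end{equation}

\section{Global existence}\label{sec-ge}

We deduce Theorem \ref{thm-ge} from the existence of a small stationary barrier. The barrier is built for the potential $h_{k+1}$. The difference $h_{k+1}-h_k$ then pays for the error made in replacing $\ln(1/U)$ by a linear function.

\begin{lem}[Stationary barrier]\label{lem-bar}
Let $k\ge0$, let $L$ be sufficiently large, and put $s(x)=2L+\rho\cdot x^+$. There is a Lipschitz function $U$ on $X$ such that $0<U\le e^{-2L}$ and
\begin{equation}\label{bar}
\big(\De+\la+h_{k+1}(s)\big)U\le0\ ,\qquad\Big|\ln\frac1U-s\Big|\le C\ln s\ .
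\end{equation}
\end{lem}

Assume the lemma for the moment. The function $h_k$ is decreasing for large $s$, with $|h_k'(s)|\lesssim s^{-3}$. So, for large $L$,
$$q(x):=h_k\Big(\ln\frac1U\Big)\le h_k(s)+Cs^{-3}\ln s<h_{k+1}(s)\ .$$
Together with \eqref{G}, this gives
\begin{equation}\label{fq}
f(v)\le(\la+q(x))v\qquad\text{for }0\le v\le U(x)\ ,
\end{equation}
and in particular $\De U+f(U)\le0$. Since $U\ge e^{-s}s^{-C}$ and $a>1$, we have $\vep u_0\le U$ for small $\vep$. By comparison, $u\le U$ and the solution is global.

For the decay, let $P=-\De-\la-q$. Testing \eqref{bar} with $\phi^2/U$, we get
$$\langle P\phi,\phi\rangle\ge\int_X(h_{k+1}(s)-q)\phi^2dx$$
for $\phi\in C_c^\infty(X)$, and by density on the form domain. Thus $P\ge0$ and $P$ has trivial kernel. We have $u_0\in L^2$, as $J\lesssim e^{2\rho\cdot H}$, and \eqref{fq} gives $u(t)\le e^{-tP}\vep u_0$. By the spectral theorem, $\|u(t)\|_{L^2}\to0$. Finally $u(t+1)\lesssim e^{\De}u(t)$, and $e^\De$ maps $L^2$ to $L^\infty$. This proves Theorem \ref{thm-ge}.

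\subsection{Proof of Lemma \ref{lem-bar}}

\subsubsection{A Hardy inequality near infinity}
We claim that, for each $k\ge0$ and sufficiently large $L$,
\begin{equation}\label{hardy}
\int_\CC\big(|\nabla w|^2-h_k(\rho\cdot H)w^2\big)dH\ge0\ ,\qquad w\in C_c^\infty(\CC\cap\{\rho\cdot H>L\})\ .
\end{equation}
Since $\ln(\rho\cdot H)=y+O(1)$ and $|\om_k'(y)|\lesssim y^{-3}$, we have
\begin{equation}\label{exp}
|H|^2h_k(\rho\cdot H)=W(\theta)\big(\ka_0+\ka_1\om_k(y)\big)+O(y^{-3})\ .
\end{equation}
In \eqref{polar}, write $z=\zeta(y)\psi+z^\perp$ with $z^\perp(y,\cdot)\perp\psi$. By \eqref{k1}, with norms in $L^2(S)$,
$$\ka_1\int_SWz^2d\theta\le\frac14\zeta^2+C|\zeta|\,\|z^\perp\|+C\|z^\perp\|^2\ .$$
We use \eqref{gap} and $\om_k\lesssim y^{-2}$. The left side of \eqref{hardy} is then at least
$$\int\Big(\zeta'^2-\Big(\frac{\om_k}4+\frac C{y^3}\Big)\zeta^2+\Big(c-\frac C{y^2}\Big)\|z^\perp\|^2-\frac C{y^2}|\zeta|\,\|z^\perp\|\Big)dy\ .$$
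On the support $y$ is large, so the last two terms together are at least $-Cy^{-4}\zeta^2$. Moreover $y^{-3}=o(\Pi_{k+1}^{-2})$. The integral is therefore at least $\int(\zeta'^2-\frac14\om_{k+1}\zeta^2)dy$, which is nonnegative by \eqref{1d}.

\subsubsection{A positive solution on a translated chamber}
Consider the cone $\Omega=\CC-H_L$, which contains $\overline\CC$, and write $s=2L+\rho\cdot H$. We have $\Omega+2H_L\subset\CC\cap\{\rho\cdot H>L\}$. By \eqref{hardy} with $k+1$ in place of $k$, the operator $-\De-h_{k+1}(s)$ is nonnegative on $C_c^\infty(\Omega)$. The Allegretto-Piepenbrink theorem states that a nonnegative Schr\"odinger operator with smooth potential on a domain has a smooth positive solution, see \cite[Chapter 4]{Pi}. So there is $w>0$ with
$$-\De w=h_{k+1}(s)w\ \text{ in }\Omega\ ,\qquad w(0)=1\ .$$

For $H\in\overline\CC$, let $D=\dist(H,\partial\Omega)$. The distance to the boundary is superadditive on a convex cone, and so $D\ge cL+\dist(H,\partial\CC)$. Since $s>0$ in $\Omega$, we have $s\ge|\rho|D/2$ on the ball of radius $D/2$ about $H$. Hence $h_{k+1}(s)\lesssim D^{-2}$ on this ball. After rescaling it to unit size, Harnack's inequality and the interior gradient estimate give
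\begin{equation}\label{grad}
|\nabla\ln w(H)|\le\frac C{L+\dist(H,\partial\CC)}\ ,\qquad H\in\overline\CC\ .
\end{equation}
We integrate \eqref{grad} along the three segments joining $0$, $|H|\rho$, $|H|\rho+H$ and $H$, in this order. The points $t\rho$ and $t\rho+H$ are at distance at least $ct$ from $\partial\CC$, and the middle segment is at distance at least $c|H|$. Therefore
$$|\ln w(H)|\lesssim1+\ln(1+|H|)\lesssim\ln s\ .$$
For large $L$, \eqref{grad} also allows us to apply Lemma \ref{lem-lift}. The function $U(x)=e^{-2L-\rho\cdot x^+}w(x^+)$ has all the required properties. \qed

\section{Formation of singularity}\label{sec-bu}

Up to the end of Subsection \ref{sub-grow} we assume \eqref{large}. Let $u$ be a positive solution with lifespan $T\le\infty$, and set
$$\mu(t)=\min_{B(O,1)}u(t,\cdot)\ ,\qquad\uh(s)=\inf_{v\ge e^{-s}}\Big(\frac{f(v)}v-\la\Big)\ .$$
By \eqref{large}, $f(v)/v\to\infty$ as $v\to\infty$. So $\uh$ is positive and nonincreasing. If $h\ge h^*$ for large $s$, where $h^*$ decreases to $0$, then also $\uh\ge h^*$ for large $s$.

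\subsection{Blow-up of large solutions}
There exists $M>0$ such that
\begin{equation}\label{kaplan}
\mu(t_1)\ge M\quad\Longrightarrow\quad T\le t_1+1\ .
\end{equation}
To see this, choose $v_0$ so that $f$ is convex and increasing on $[v_0,\infty)$. Then $f_0(v)=f(\max(v,v_0))-f(v_0)$ is convex and $f_0\le f$. Let $\phi\ge0$ be the first Dirichlet eigenfunction of $B(O,1)$, with eigenvalue $\la_B$ and $\int\phi=1$. By Green's formula and Jensen's inequality, $Y(t)=\int u\phi\,dx$ satisfies
$$Y'\ge f_0(Y)-\la_BY\ .$$
If $M$ is large, the right side is at least $f(Y)/2$ for $Y\ge M$, and $\int_M^\infty2\,dv/f(v)\le1$. This gives \eqref{kaplan}.

\subsection{Blow-up of small solutions}
To reach the level $M$, we use the following estimate. It improves a lower bound at an exponential rate given by a Euclidean quadratic form, and loses only a power of the elapsed time.

\begin{lem}[Improved lower bound]\label{lem-grow}
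There exists $N=N(X)\ge1$ with the following property. Let $R,D\ge1$ and $\tau\ge\max(2,R^2)$. Let $w\in H^1(\R^\ell)$ be supported in
$$\{H\in\CC:|H|\le R,\ \dist(H,\partial\CC)\ge D\}\ ,$$
with $\|w\|_{L^2}=1$ and $\|w\|_{L^\infty}^2\le\tau$. If $\mu(t_0)\ge e^{-L}$ and $t_1=t_0+\tau+2R^2<T$, then
\begin{equation}\label{grow}
\ln\mu(t_1)\ge-L-2N\ln\tau+\tau\big(\mathcal Q-Ne^{-D/N}\big)\ ,
\end{equation}
where
$$\mathcal Q=\int\Big(\uh(L+N\ln\tau+\rho\cdot H)\,w^2-|\nabla w|^2\Big)dH\ .$$
\end{lem}

We postpone the proof, and show that \eqref{B} implies the following claim. For every $L_*$ there is $T_*<\infty$, independent of the solution, such that
\begin{equation}\label{claim}
\mu(t_0)\ge e^{-L_*}\quad\Longrightarrow\quad T\le t_0+T_*\ .
\end{equation}
Since $\mu(t)>0$ for $0<t<T$, this contains Theorem \ref{thm-bu}.

As $\Pi_{k+1}/\Pi_k\to\infty$, condition \eqref{B} implies the same condition with $k+1$ in place of $k$ and with any $\beta$. We may thus assume that $k\ge1$ and $\beta=8\ka_1(\pi^2+2)$.

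\subsubsection{The test function}
Let $L\ge L_*$ be large. Define $y_1=3\ln L$, and define $y_2$ by $\ln_ky_2=\ln_ky_1+1$. Since $\ln_k\sqrt L-\ln_k(3\ln L)\to\infty$, we have $y_2\le\sqrt L$. Put
$$\zeta(y)=\Pi_k(y)^{1/2}\sin\big(\pi(\ln_ky-\ln_ky_1)\big)\quad\text{for }y_1\le y\le y_2\ ,$$
and $\zeta=0$ elsewhere. Let $w_0=e^{(2-\ell)y/2}\zeta(y)\psi(\theta)$, extended by zero outside $\CC$. By \eqref{1d}, $\int\Pi_k^{-2}\zeta^2dy=1/2$, while $\|w_0\|_{L^2}^2=\int e^{2y}\zeta^2dy$. Hence, for large $L$,
\begin{equation}\label{w0}
1\le\|w_0\|_{L^2}^2\le e^{3\sqrt L}\ ,\qquad\|w_0\|_{L^\infty}^2\le e^{3\sqrt L}\ .
\end{equation}

The right side of \eqref{B} has derivative $O(s^{-3})$. On the support of $w_0$, we have $L/|H|\le e^{-2y/3}\lesssim y^{-3}$. As in \eqref{exp}, we obtain there
\begin{align*}
|H|^2\,\uh(3L+\rho\cdot H)&\ge W(\theta)\big(\ka_0+\ka_1\om_k(y)+\beta\Pi_k(y)^{-2}\big)-Cy^{-3}\\
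&\ge W(\theta)\Big(\ka_0+\ka_1\om_k(y)+\frac\beta2\Pi_k(y)^{-2}\Big)\ .
\end{align*}
It follows from \eqref{polar}, \eqref{k1} and \eqref{1d} that
\begin{equation}\label{neg}
\begin{split}
\int\big(\uh(3L+\rho\cdot H)w_0^2-|\nabla w_0|^2\big)dH
&\ge\int\Big(\frac{\om_k}4\zeta^2+\frac\beta{8\ka_1}\frac{\zeta^2}{\Pi_k^2}-\zeta'^2\Big)dy\\
&=\frac{\pi^2+2}2-\frac{\pi^2}2=1\ .
\end{split}
\end{equation}

\subsubsection{Proof of \eqref{claim}}
We move the test function away from the walls, and apply Lemma \ref{lem-grow} with
$$w(H)=\frac{w_0(H-H_L)}{\|w_0\|_{L^2}}\ ,\qquad\tau=e^{L/N}\ ,\qquad R=e^{\sqrt L}+|H_L|\ ,\qquad D=cL\ .$$
Its hypotheses hold for large $L$, by \eqref{w0}. Since $N\ln\tau=\rho\cdot H_L=L$, the estimates \eqref{w0} and \eqref{neg} give $\mathcal Q\ge e^{-3\sqrt L}$. So either $T\le t_1$, or
$$\ln\mu(t_1)\ge-3L+e^{L/N}\big(e^{-3\sqrt L}-Ne^{-cL/N}\big)\ .$$
The right side tends to infinity with $L$. We fix $L$ so that it exceeds $\ln M$. Then \eqref{kaplan} yields \eqref{claim} with $T_*=\tau+2R^2+1$.

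\subsection{Proof of Lemma \ref{lem-grow}}\label{sub-grow}
Since $f(u)\ge\la u$, we have
\begin{equation}\label{lin}
u(t)\ge e^{(t-t')(\De+\la)}u(t')\ ,\qquad t'\le t<T\ .
\end{equation}
Let $I=[t_0+R^2,t_1-R^2]$, an interval of length $\tau$. For $t\in I$ we have $R^2\le t-t_0\le2\tau$. By \eqref{lin} and \eqref{hk-low}, if $N$ is large enough,
\begin{equation}\label{low}
u(t,x)\ge\tau^{-N}e^{-L-\rho\cdot x^+}\ ,\qquad t\in I,\ |x|\le R\ .
\end{equation}

Let $\varphi(x)=(J^{-1/2}w)(x^+)$, so that $\int_X\varphi^2dx=1$. With
$$Z=\nabla\ln J^{1/2}=\frac12\sum_{\al\in\Sigma^+}m_\al\coth(\al\cdot H)\,\al\ ,$$
we have $|Z|^2+\dv Z=\la+O(e^{-cD})$ on the support of $w$. Therefore
\begin{equation}\label{energy}
\begin{split}
\int_X|\nabla\varphi|^2dx&=\int|\nabla w-wZ|^2dH=\int\big(|\nabla w|^2+(|Z|^2+\dv Z)w^2\big)dH\\
&\le\int|\nabla w|^2dH+\la+Ne^{-D/N}\ .
\end{split}
\end{equation}

Consider the logarithmic moment
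$$F(t)=\int_X\varphi^2\big(\ln u(t,x)+\rho\cdot x^+\big)dx\ .$$
By the equation and an integration by parts,
$$F'=\int_X\Big(\varphi^2\frac{f(u)}u+\varphi^2|\nabla\ln u|^2-2\varphi\nabla\varphi\cdot\nabla\ln u\Big)dx\ge\int_X\Big(\varphi^2\frac{f(u)}u-|\nabla\varphi|^2\Big)dx\ .$$
From \eqref{low}, \eqref{energy} and the definition of $\uh$, we get $F'\ge\mathcal Q-Ne^{-D/N}$ on $I$. At the left endpoint of $I$, \eqref{low} gives $F\ge-L-N\ln\tau$. Hence, at $t'=t_1-R^2$,
\begin{equation}\label{F}
F(t')\ge-L-N\ln\tau+\tau\big(\mathcal Q-Ne^{-D/N}\big)\ .
\end{equation}

It remains to return to the origin. On the support of $w$ we have $J\gtrsim e^{2\rho\cdot H}$, and so $\varphi^2\lesssim\tau e^{-2\rho\cdot x^+}$. By Jensen's inequality, and then by \eqref{lin} and \eqref{hk-low},
$$e^{F(t')}\le\int_X\varphi^2e^{\rho\cdot x^+}u(t')dx\lesssim\tau\int_{|x|\le R}e^{-\rho\cdot x^+}u(t')dx\lesssim\tau R^\nu\mu(t_1)\ .$$
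The constants depend only on $X$, so $e^{F(t')}\le\tau^N\mu(t_1)$ if $N$ is large enough. With \eqref{F}, this proves \eqref{grow}. \qed

\subsection{Proof of Theorem \ref{thm-ht}}
The solution is global, with $0<u\le1$ for $t>0$. Choose $b\in(0,1)$ so that $f(v)>\la v$ on $(0,b]$. Let $\tilde f=f$ on $[0,b]$, and $\tilde f(v)=f(b)v^2/b^2$ for $v\ge b$. Then Theorem \ref{thm-bu} applies to $\tilde f$.

Since $f(u)/u$ is bounded, the local parabolic Harnack inequality provides $\de\in(0,b)$ such that, for $t\ge1$ and $x\in X$,
\begin{equation}\label{harn}
u(t,x)\ge b/2\quad\Longrightarrow\quad u\ge\de\ \text{ on }[t+1,t+2]\times B(x,2)\ .
\end{equation}
After decreasing $\de$, we also have $u(1,\cdot)\ge\de$ on $B(O,1)$.

Let $v_x$ be the solution with nonlinearity $\tilde f$ and datum $\de(1-d(x,\cdot))_+$. It blows up, so there is a first time $t_*$ at which its supremum equals $b$. By homogeneity, $t_*$ does not depend on $x$. On $[0,t_*]$, $v_x$ solves the original equation. Pick $x'$ with $v_x(t_*,x')\ge b/2$. The geodesic symmetry at the midpoint exchanges $x$ and $x'$, and so $v_{x'}(t_*,x)\ge b/2$ as well.

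Suppose that $t\ge1$ and $u(t,\cdot)\ge\de$ on $B(x,1)$. Comparison with $v_x$ and \eqref{harn} give $u(t+t_*+1,\cdot)\ge\de$ on $B(x',1)$. Comparison with $v_{x'}$ and \eqref{harn} then give
$$u\ge\de\ \text{ on }[t+\vartheta,t+\vartheta+1]\times B(x,2)\ ,\qquad\vartheta=2t_*+2\ .$$
By induction, $u\ge\de$ on $[1+j\vartheta,1+j\vartheta+j]\times B(O,j+1)$ for every $j\ge0$. For $j\ge\vartheta$, consecutive time intervals overlap.

By parabolic estimates, any sequence $u(t_i+\cdot,\cdot)$ with $t_i\to\infty$ has a locally uniformly convergent subsequence. By the above, its limit is a solution on $\R\times X$ with values in $[\de,1]$. We compare it with solutions of $Y'=f(Y)$ that start from $\de$ at arbitrarily negative times. This shows that the limit is identically $1$. \qed

\section{Lifespan}\label{sec-ls}

We now prove Theorem \ref{thm-ls}. Both bounds express the fact that, while the solution has amplitude $e^{-L}$, the quantity $L^p$ decreases at the rate $pE+o(1)$.

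\subsection{Upper bound}
Fix $0<E'<E$, and note that $s^{p-1}\uh(s)\to\ka$. Choose $w\in C_c^\infty(\CC)$ with $\|w\|_{L^2}=1$. If $p=3$, we require that the integral in \eqref{E} has a value $E_1>E'$. If $p<3$, we put $E_1=\ka$. For large $L$, we apply Lemma \ref{lem-grow} to $L^{-p\ell/6}w(L^{-p/3}H)$, with
$$R\sim D\sim L^{p/3}\ ,\qquad\tau=L^{5p/6}\ .$$
A change of variables gives, as $L\to\infty$,
$$L^{p-1}\mathcal Q=\int\Big(L^{p-1}\uh\big(L+N\ln\tau+L^{p/3}\rho\cdot H\big)w^2-L^{p/3-1}|\nabla w|^2\Big)dH\to E_1\ .$$
Since $\tau L^{1-p}\ge\sqrt L$, the estimate \eqref{grow} becomes
$$\ln\mu(t_1)\ge-L+(E_1+o(1))\tau L^{1-p}\ .$$
Define $L'>0$ by $(L')^p=L^p-pE'(t_1-t_0)$. We have $t_1-t_0=(1+o(1))\tau$, and thus $L-L'=(E'+o(1))\tau L^{1-p}$. So there is $L_*$ such that, for $L\ge L_*$,
$$\mu(t_0)\ge e^{-L}\quad\Longrightarrow\quad T_\vep\le t_1\ \text{ or }\ \mu(t_1)\ge e^{-L'}\ .$$
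If $T_\vep>1$, then $\mu(1)\ge e^{-L_0}$ with $L_0=\ln(1/\vep)+C$, by \eqref{lin}. We iterate until $L<L_*$, and then use \eqref{claim}, which applies because \eqref{B} holds with $k=0$. This gives
$$T_\vep\le1+\frac{L_0^p}{pE'}+T_*\ ,$$
and the upper bound follows as $E'\to E$.

\subsection{Lower bound}
As $u_0$ has compact support, $\vep u_0\le e^{-L_0-\rho\cdot x^+}$ with $L_0=\ln(1/\vep)-C$. For any $\tilde\ka>\ka$, there is $L_*$ such that $h(s)\le\tilde\ka s^{1-p}$ for $s\ge L_*$.

\subsubsection{Case 1: $p<3$}
Let $L(t)^p=L_0^p-p\tilde\ka t$. By Lemma \ref{lem-lift} with $w=1$, the function $e^{-L(t)-\rho\cdot x^+}$ is a supersolution as long as $L(t)\ge L_*$. Thus $T_\vep\ge(L_0^p-L_*^p)/(p\tilde\ka)$, and we let $\tilde\ka\to\ka$.

\subsubsection{Case 2: $p=3$}
Fix $E'>E$, and let $V(H)=\tilde\ka(1+\rho\cdot H)^{-2}$. For $0<\de<1$, consider $\De+V$ on $\CC-H_\de$ with Dirichlet conditions. By translation and scaling, the top of its spectrum is
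$$(1-\de)^{-2}E(\tilde\ka)\le(1-\de)^{-2}(E+\tilde\ka-\ka)\ .$$
We fix $\de$ and $\tilde\ka-\ka$ so small that this is less than $E'$. Then $P=-\De-V+E'$ has a bounded, positivity preserving inverse on $L^2(\CC-H_\de)$.

Choose $g\in C_c^\infty(\R^\ell)$ with $g\ge(V-E')_+$ on this cone, and put $w=1+P^{-1}g$. The set $\overline\CC$ is at a positive distance from the boundary of $\CC-H_\de$. So interior elliptic estimates give a constant $C_0$ such that
\begin{equation}\label{w}
1\le w\le C_0\ ,\qquad|\nabla w|\le C_0\ ,\qquad\De w+Vw\le E'w\qquad\text{on }\overline\CC\ .
\end{equation}

Suppose that $u(t_0,x)\le e^{-L-\rho\cdot x^+}$ with $L$ large. Put
$$L'=L-\sqrt L\ ,\qquad t_1=t_0+\frac{(L')^2}{E'}\big(\sqrt L-\ln C_0\big)\ ,$$
and
$$\bar u(t,x)=\exp\Big(-L+\frac{E'(t-t_0)}{(L')^2}-\rho\cdot x^+\Big)\,w\Big(\frac{x^+}{L'}\Big)\ .$$
On $[t_0,t_1]$ we have $\bar u\le e^{-L'-\rho\cdot x^+}$, and hence $h(\ln1/\bar u)\le(L')^{-2}V(x^+/L')$. By \eqref{w} and Lemma \ref{lem-lift}, $\bar u$ is a supersolution there. It dominates $u$ at $t_0$. So the solution exists up to $t_1$, and $u(t_1,x)\le e^{-L'-\rho\cdot x^+}$. Moreover,
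$$t_1-t_0=(1+o(1))\frac{L^3-(L')^3}{3E'}\qquad\text{as }L\to\infty\ .$$
Iterating from $L_0$ down to a fixed large level, we obtain $T_\vep\ge(1+o(1))L_0^3/(3E')$ as $\vep\to0$. Letting $E'\to E$ completes the proof of Theorem \ref{thm-ls}. \qed

\section{Appendix}

\subsection{Proof of \eqref{1d}}
We have $(\ln_jy)'=1/\Pi_j$, and so $\Pi_j'/\Pi_j=\sum_{i=1}^j1/\Pi_i$. For $\zeta_k=\Pi_k^{1/2}$, this gives
$$\frac{\zeta_k''}{\zeta_k}=-\frac12\sum_{1\le i\le j\le k}\frac1{\Pi_i\Pi_j}+\frac14\Big(\sum_{j=1}^k\frac1{\Pi_j}\Big)^2=-\frac{\om_k}4\ .$$
An integration by parts yields
$$\int\Big(\zeta'^2-\frac{\om_k}4\zeta^2\Big)dy=\int\Pi_k\Big|\Big(\frac\zeta{\zeta_k}\Big)'\Big|^2dy\ .$$
Both identities now follow from the substitution $\sigma=\ln_ky$, $d\sigma=dy/\Pi_k$.

\subsection{Manifolds with curvature bounds}
Let $\mathcal M$ be a complete connected manifold of dimension $n\ge2$, and let $r$ be the distance to a fixed point. Define $h$ and $h_k$ with the constants of $\hn$, that is, $\la=(n-1)^2/4$ and $\ka_0=\ka_1=\la/4$.

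Suppose first that $\mathcal M$ is simply connected with sectional curvature at most $-1$. Then \eqref{G} implies that small compactly supported data admit global bounded solutions. Indeed, the proofs of Lemma \ref{lem-lift} and Theorem \ref{thm-ge} on $\hn$ produce a positive decreasing function $U(r)$ with
$$U''+(n-1)U'+f(U)\le0\ .$$
Since $\De r\ge n-1$, this is a supersolution on $\mathcal M$. It bounds the solutions of the Dirichlet problems on large balls, and their increasing limit is a global solution.

Suppose next that $\mathrm{Ric}\ge-(n-1)$. Then Theorem \ref{thm-bu} holds on $\mathcal M$. To see this, take the base point where $u_0>0$. Choose a nontrivial solution $v(t,r)$ on $\hn$ whose datum is smooth, radial, nonincreasing and so small that $v(0,r(x))\le\vep u_0(x)$. Comparison with its reflections in hyperplanes shows that $v$ remains nonincreasing in $r$. As $\De r\le(n-1)\coth r$ in the sense of distributions, $v(t,r(x))$ is a weak subsolution on $\mathcal M$. Since $v(t,0)$ blows up in finite time, so does $u$.

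\begin{thebibliography}{99}

\bibitem{AK} K. Akutagawa and H. Kumura, Geometric relative Hardy inequalities and the discrete spectrum of Schr\"odinger operators on manifolds, \emph{Calc. Var. Partial Differential Equations} 48 (2013).

\bibitem{AJ} J.-Ph. Anker and L. Ji, Heat kernel and Green function estimates on noncompact symmetric spaces, \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978).

\bibitem{BPT} C. Bandle, M. A. Pozio and A. Tesei, The Fujita exponent for the Cauchy problem in the hyperbolic space, \emph{J. Differential Equations} 251 (2011).

\bibitem{BGG} E. Berchio, D. Ganguly and G. Grillo, Sharp Poincar\'e-Hardy and Poincar\'e-Rellich inequalities on the hyperbolic space, \emph{J. Funct. Anal.} 272 (2017).

\bibitem{BH} E. Bouin and C. Henderson, The Bramson delay in a Fisher-KPP equation with log-singular nonlinearity, \emph{Nonlinear Anal.} 213 (2021).

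\bibitem{CM} X. Cabr\'e and Y. Martel, Existence versus explosion instantan\'ee pour des \'equations de la chaleur lin\'eaires avec potentiel singulier, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329 (1999).

\bibitem{CFL} R. Castillo, R. Freire and M. Loayza, Global and nonglobal solutions for an abstract semilinear heat equation, arXiv:2610.04550.

\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\De u+u^{1+\al}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966).

\bibitem{GKM} D. Ganguly, D. Karmakar and S. Mazumdar, Non-linear heat equation on the hyperbolic space: global existence and finite-time blow-up, \emph{Adv. Differential Equations} 28 (2023).

\bibitem{GMP} G. Grillo, G. Meglioli and F. Punzo, Blow-up versus global existence of solutions for reaction-diffusion equations on classes of Riemannian manifolds, \emph{Ann. Mat. Pura Appl.} 202 (2023).

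\bibitem{Ha} P. Hartman, On the linear logarithmico-exponential differential equation of the second order, \emph{Amer. J. Math.} 70 (1948).

\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Hi} E. Hille, Non-oscillation theorems, \emph{Trans. Amer. Math. Soc.} 64 (1948).

\bibitem{Kap} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963).

\bibitem{Kas} F. Kassel, Proper actions on corank-one reductive homogeneous spaces, \emph{J. Lie Theory} 18 (2008).

\bibitem{KST} K. Kobayashi, T. Sirao and H. Tanaka, On the growing up problem for semilinear heat equations, \emph{J. Math. Soc. Japan} 29 (1977).

\bibitem{MPT} H. Matano, F. Punzo and A. Tesei, Front propagation for nonlinear diffusion equations on the hyperbolic space, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{MP} G. Meglioli and F. Punzo, Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces, arXiv:2610.01588.

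\bibitem{Pi} R. G. Pinsky, \emph{Positive Harmonic Functions and Diffusion}, Cambridge University Press, 1995.

\bibitem{SK} J. Sugie and K. Kita, Oscillation criteria for second order nonlinear differential equations of Euler type, \emph{J. Math. Anal. Appl.} 253 (2001).

\bibitem{SY} J. Sugie and N. Yamaoka, An infinite sequence of nonoscillation theorems for second-order nonlinear differential equations of Euler type, \emph{Nonlinear Anal.} 50 (2002).

\bibitem{WZ} C. Wang and X. Zhang, Wave equations with logarithmic nonlinearity on hyperbolic spaces, arXiv:2304.01595.

\bibitem{WY} Z. Wang and J. Yin, A note on semilinear heat equation in hyperbolic space, \emph{J. Differential Equations} 256 (2014).

\bibitem{Zh} X. Zhang, The critical conjecture of wave equations with logarithmic nonlinearity on $\mathbb H^2$, arXiv:2309.10384.

\end{thebibliography}

\end{document}
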